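\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Ocal{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}_2}
\def\bb{\mathfrak{b}}
\def\SL{\mathrm{SL}_2}
\def\GL{\mathrm{GL}_2}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{Integrality of adjoint Reidemeister torsion sums of small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang, Kim and Yoon conjectured that, for every $g\geq0$, the sum of the $(g-1)$-st powers of the normalized adjoint torsion over a level set of a peripheral trace function is a polynomial with integer coefficients. This was known for the meridians of torus knots and twist knots. We prove it for every small knot in a homology sphere and every slope that is not a boundary slope. At a boundary slope we show that only cyclotomic denominators can occur, and that they do occur, so the conjecture is false as stated. We also prove the analogous integrality for closed non-Haken homology spheres.
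\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $M$ be a compact oriented 3-manifold whose boundary is a torus. A \emph{slope} is an oriented simple closed curve $\gamma\subset\partial M$ that is not null-homologous in $\partial M$. Each slope determines two functions on the variety $\mathcal X^{\rm irr}(M)$ of irreducible $\SL(\C)$-characters. One is the trace $\tr_\gamma$. The other is Porti's adjoint torsion $\tau_\gamma$, which is defined at the $\gamma$-regular characters \cite{Por}.

Call $\gamma$ \emph{even} if it vanishes in $H_1(M;\Z/2)$, and \emph{odd} otherwise. Put $d_\gamma=1$ in the first case and $d_\gamma=2$ in the second. For $g\geq0$ and generic $z\in\C$, let
\[
I_g(z)=\sum_{\chi\in\tr_\gamma^{-1}(z)}\big(d_\gamma\,\tau_\gamma(\chi)\big)^{g-1}.
\]
The 3D--3D correspondence interprets this number as a signed count of supersymmetric ground states on a surface of genus $g$ \cite{GKP,BGP,GKY}. This led to the following prediction.

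\begin{conjecture}[{\cite[Conjecture 3.1]{GKY}}]\label{conj}
Suppose that all components of $\mathcal X^{\rm irr}(M)$ are curves. Then $I_g\in\Z[z]$ for every slope $\gamma$ and every $g\geq0$. If $\gamma$ is odd, then $I_g\in\Z[z^2]$.
\end{conjecture}

For hyperbolic $M$ and $g=0$, the same authors predicted more precisely that $I_0=0$. Yoon proved this vanishing identity for twist knots \cite{Yo1} and for the meridians of two-bridge knots \cite{Yo2}. Tran and Yamaguchi proved it for once-punctured torus bundles of tunnel number one \cite{TrY}. Conjecture~\ref{conj} for all $g$ has been proved for the meridians of torus knots \cite{TeY} (see also \cite{MT}) and of twist knots \cite{TTY}. Each of these proofs starts from explicit equations for the character variety.

We replace the explicit equations by a topological hypothesis. A knot is \emph{small} if its exterior is irreducible and contains no closed essential surface. A \emph{boundary slope} is the slope of the boundary of an essential surface, and there are only finitely many of them \cite{Hat}.

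Conjecture~\ref{conj} presupposes that the torsion is defined on the whole generic level set. We call $\gamma$ \emph{generically regular} when this is so. We need this assumption only for $g=0$. For $g\geq1$, our sums run over the $\gamma$-regular characters. If $f$ is a polynomial with integer coefficients in the trace functions of elements of $\pi_1(M)$, we write $I_g(f)$ for the sum with the extra factor $f(\chi)$ in each term.

\begin{theorem}\label{thm:main}
Let $M$ be the exterior of a small knot in an integral homology sphere, and suppose that $\gamma$ is not a boundary slope. Let $g\geq0$, and if $g=0$ suppose that $\gamma$ is generically regular. Then $I_g(f)\in\Z[z]$ for every $f$. If $\gamma$ is odd, then $I_g\in\Z[z^2]$.
\end{theorem}

The meridian of a small knot in $S^3$ is never a boundary slope \cite[Theorem 2.0.3]{CGLS}. So the theorem applies to the meridian of every small knot in $S^3$. Examples include all torus knots, all two-bridge knots \cite{HT} and all Montesinos knots with three tangles \cite{Oer}.

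The next theorem describes what happens at the remaining slopes. We write $z=t+t^{-1}$.

\begin{theorem}\label{thm:bdry}
Keep the hypotheses of Theorem~\ref{thm:main}, but allow $\gamma$ to be a boundary slope.
\begin{enumerate}
\item There is $k\geq1$ such that $(t^k+t^{-k}-2)^k\,I_g(f)\in\Z[z]$.
\item For the knot $5_2$ and its boundary slope $\pm10$, the function $I_3$ has a pole at $z=-2$. In particular, Conjecture~\ref{conj} is false as stated.
\end{enumerate}
\end{theorem}

For $g=0$ we obtain the following information on the vanishing identity.

\begin{corollary}\label{cor}
Let $M$ be as in Theorem~\ref{thm:main}. There is $N\geq1$ with the following property. If $\gamma$ is generically regular and has geometric intersection number at least $N$ with every boundary slope, then $I_0$ is an integer independent of $z$.
\end{corollary}

We identify this integer as a sum of residues at ideal points. We do not prove that it is zero when $M$ is hyperbolic.

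Our method also gives the integrality predicted in \cite{GKP,BGP} for closed manifolds. In that case the torsion $\tau(\chi_\rho)$ is defined when $H_*(\Sigma;\mathrm{Ad}\rho)=0$, and we call such a character \emph{acyclic}.

\begin{theorem}\label{thm:closed}
Let $\Sigma$ be an irreducible non-Haken integral homology sphere. Then $2\tau(\chi)$ is an algebraic integer for every acyclic irreducible character $\chi$. The sum $\sum_\chi(2\tau(\chi))^{g-1}$ over these characters is an integer for every $g\geq1$. If all irreducible characters are acyclic, it is also an integer for $g=0$.
\end{theorem}

\subsection{Global residue}

For twist knots, Yoon wrote the torsion as a Jacobian of two polynomials and applied Jacobi's residue theorem \cite{Yo1}. The main step of this paper is a Jacobian formula that holds for every knot and is defined over the integers. Put $R=\Z[t^{\pm1}]$.

\begin{theorem}\label{thm:jac}
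Let $M$ be the irreducible exterior of a knot in an integral homology sphere, and let $\gamma$ be a slope. There are a smooth separated $R$-scheme $Y$, a vector bundle $E$ on $Y$ of the same rank as $T_{Y/R}$, an isomorphism $\Omega:\det T_{Y/R}\to\det E$, and a section $s$ of $E$ with zero scheme $Z$, such that the following hold for all but finitely many $t\in\C^*$.
\begin{enumerate}
\item The complex points of $Z$ over $t$ correspond bijectively to the points of $\tr_\gamma^{-1}(t+t^{-1})\subset\mathcal X^{\rm irr}(M)$.
\item The function $J=\det(ds)/\Omega$ on $Z$ is non-zero exactly at the $\gamma$-regular characters. There it equals $2\tau_\gamma$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem~\ref{thm:main}, $Z$ is proper over $R$. This makes $J$ integral over $R$, which handles $g\geq1$. The sum of the values of $1/J$ is a global residue with proper support, which handles $g=0$. The fibers of $Z$ may have positive dimension at special values of $t$ and at special primes, and neither argument is affected by this.

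Several ingredients have earlier sources. Properness rests on Culler--Shalen theory \cite{CS}, applied to valuations of arbitrary characteristic, and on the choice of lattice in Ribet's lemma \cite{Rib}. The cyclotomic denominators come from the root of unity argument of \cite{CCGLS}. Poles and zeros of the torsion over $\C$ were studied by Porti \cite{Por} and B\'enard \cite{Ben}. Flags along the boundary are used to define torsions in \cite{IM}, and a Jacobian formula in terms of gluing equations is proved in \cite{MW}. Kitano and Nozaki \cite{KN} proved algebraic integrality of the torsion of the standard representation for certain closed manifolds.

\section{Adjoint Reidemeister torsion as a Jacobian}\label{sec:two}

In this section $M$ is the irreducible exterior of a knot in an integral homology sphere. We write $\pi=\pi_1(M)$ and $P=\pi_1(\partial M)$. We fix a meridian $\mu\in P$, and we let $\alpha:\pi\to\Z$ be the abelianization, with $\alpha(\mu)=1$. The Lie algebra $\g=\mathfrak{sl}_2$ has its usual basis $h,e,f$.

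\subsection{Review of definitions}\label{sec:def}

We use the conventions of \cite{Por,Yo1}. Let $\rho:\pi\to\SL(\C)$ be irreducible with $\tr\rho(\gamma)\neq\pm2$, and let $v\in\g$ be a non-zero vector fixed by $P$. Then $\rho$ is $\gamma$-regular exactly when $h_1=v\otimes\gamma$ and $h_2=v\otimes\partial M$ are bases of $H_1(M;\g)$ and $H_2(M;\g)$. In that case
\[
\tau_\gamma(\chi_\rho)\doteq\prod_i\,[\partial b_{i+1},h_i,b_i\,/\,c_i]^{(-1)^{i+1}}.
\]
Here $c_i$ is a cellular basis of $C_i(M;\g)$, and $b_i$ lifts a basis of $\partial C_i$. The symbol $\doteq$ means equality up to a sign that does not depend on $\rho$. The torsion is a simple homotopy invariant. It does not depend on the basis of $\g$, because $\chi(M)=0$.

We will compute torsions in the following form. Let $D=(D^0\to D^1\to D^2\to D^3)$ be a complex of based vector spaces with Euler characteristic zero. Suppose that the first map is injective and the last is surjective. We define $\det D$ to be the determinant of
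\[
D^1/D^0\longrightarrow\ker(D^2\to D^3)
\]
with respect to the induced volume forms. It is non-zero exactly when $D$ is acyclic. It is multiplicative in short exact sequences with compatible bases, up to a sign that depends only on the dimensions \cite{Mil}.

The manifold $M$ is aspherical and collapses onto a 2-complex. Hence it is simple homotopy equivalent to the complex $W$ of a presentation
\[
\pi=\langle x_1,\dots,x_n\mid r_1,\dots,r_{n-1}\rangle .
\]
After adding two generators and their defining relators, we may assume that $n\geq3$, that $x_1=\gamma$, and that $x_1,x_2$ is a basis of $P$. We represent $\mu$ by a word in $x_1$ and $x_2$. Since $x_1$ and $x_2$ commute in $\pi$, there is an identity in the free group
\begin{equation}\label{eq:id}
[x_1,x_2]=u_1\cdots u_p,\qquad u_i=w_i\,r_{j_i}^{\epsilon_i}\,w_i^{-1},\quad\epsilon_i=\pm1 .
\end{equation}
It defines a cellular map from the torus to $W$. By asphericity, this map is homotopic to the inclusion of $\partial M$. For a $\pi$-module $V$, the induced map on 2-cochains is
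\begin{equation}\label{eq:Xi0}
\Xi:V^{n-1}\to V,\qquad \Xi(X)=\sum_i\epsilon_i\,w_i\cdot X_{j_i}.
\end{equation}

\begin{lemma}\label{lem:image}
The image of $\Xi$ is $\sum_{x\in\pi}(x-1)V$.
\end{lemma}

\begin{proof}
Restriction to the torus is surjective on 1-cochains. So the image of $\Xi$ contains all coboundaries of the torus. Modulo these, it is the image of $H^2(M;V)\to H^2(\partial M;V)$. Poincar\'e duality identifies this image with the kernel of $H_0(\partial M;V)\to H_0(M;V)$.
\end{proof}

Conjugate $\rho$ so that $\rho(P)$ is diagonal, and take $v=h/2$. The trace form makes $C^*(W;\g)$ dual to $C_*(W;\g)$. It turns $h_1$ into the functional $\ell(u)=u(x_1)_{11}$ on 1-cochains, and $h_2$ into the functional $\Xi_{11}$ on 2-cochains. Subscripts here denote matrix entries. Consider the complex
\begin{equation}\label{eq:Dtau}
D_\tau:\qquad \g\xrightarrow{\ d\ }\g^n\xrightarrow{\ (d,\ell)\ }\g^{n-1}\oplus\C\xrightarrow{\ \Xi_{11}\ }\C .
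\end{equation}
Its first map is injective and its last map is surjective, because $\rho$ is irreducible. Dualizing the definition shows that $\rho$ is $\gamma$-regular exactly when $\det D_\tau\neq0$, and that in this case
\begin{equation}\label{eq:tau}
\tau_\gamma(\chi_\rho)\doteq\det D_\tau .
\end{equation}

\subsection{Equations over the integers}\label{sec:model}

We work with $\GL$ rather than $\SL$. Then the relators take values in a linear space, and the prime $2$ needs no separate treatment.

Let $B\subset\GL$ be the group scheme of upper triangular matrices over $\Z$, and let $\bb$ be its Lie algebra. Let $\bar B$ be the quotient of $B$ by the scalars. We identify it with the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, so its Lie algebra $\bar\bb$ has the basis $E_{11},E_{12}$.

A point of $B^2\times\GL^{\,n-2}$ is a representation $\rho$ of the free group on $x_1,\dots,x_n$ with $\rho(x_1),\rho(x_2)\in B$. Let $c_i=\rho(x_i)_{21}$. Let $\widetilde Y$ be the open subscheme where $c_3,\dots,c_n$ do not all vanish.

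The group $\bar B$ acts on $\widetilde Y$ by conjugation. Where $c_i$ is invertible, exactly one element of $\bar B$ turns the first column of $\rho(x_i)$ into $(0,1)^T$. Hence the quotient $Y=\widetilde Y/\bar B$ exists. It is covered by these slices, and $\widetilde Y\to Y$ is a Zariski locally trivial $\bar B$-torsor. The morphism $(c_3:\dots:c_n):Y\to\mathbb P^{n-3}$ is affine, so $Y$ is separated. The function
\[
t=\rho(x_1)_{11}
\]
makes $Y$ smooth over $R$, of relative dimension $4n-5$. Each $\bar B$-module that is finite and free over $\Z$ defines a vector bundle on $Y$, which we denote by the same symbol.

The relators define a section $\sigma=(\rho(r_j)-1)_j$ of $\gl^{\,n-1}$. Its entries are not independent. We extend \eqref{eq:Xi0} to a bundle map $\Xi:\gl^{\,n-1}\to\gl$ on all of $Y$ by
\begin{equation}\label{eq:Xi}
\Xi(X)=\sum_i\rho(u_1\cdots u_{i-1}w_i)\,X^{(i)}\,\rho(w_i)^{-1}.
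\end{equation}
Here $X^{(i)}=X_{j_i}$ if $\epsilon_i=1$, and $X^{(i)}=-\rho(r_{j_i})^{-1}X_{j_i}$ if $\epsilon_i=-1$. Where $\sigma=0$, this is the map \eqref{eq:Xi0} for the adjoint action on $\gl$. For $X=\sigma$ the sum telescopes, and \eqref{eq:id} gives
\[
\Xi(\sigma)=\rho([x_1,x_2])-1 .
\]
A commutator of upper triangular matrices fixes the first basis vector $e_1$. So $\Xi(\sigma)$ lies in the $\bar B$-submodule $\mathfrak a=\{X\in\gl:Xe_1=0\}$. Let
\[
\xi:\gl^{\,n-1}\to\gl/\mathfrak a
\]
be the reduction of $\Xi$ modulo $\mathfrak a$. Then $\xi(\sigma)=0$ identically on $Y$.

\begin{lemma}\label{lem:onto}
The map $\xi$ is surjective at every zero of $\sigma$, in every characteristic.
\end{lemma}

\begin{proof}
Suppose that it is not. The trace form on $\gl$ is perfect over every field. By Lemma~\ref{lem:image}, there is a matrix $X\neq0$ orthogonal to $\mathfrak a$ and to $(\mathrm{Ad}\rho(x)-1)\gl$ for all $x\in\pi$. The first condition says that the second row of $X$ is zero, so the image of $X$ is the line spanned by $e_1$. The second says that $X$ commutes with $\rho(\pi)$. Hence $\rho(\pi)\subset B$, which is excluded in $\widetilde Y$.
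\end{proof}

We replace $Y$ by the open subscheme on which $\xi$ is surjective, and we put
\[
E=\ker\xi\oplus\Ocal_Y,\qquad s=\big(\sigma,\ \det\rho(\mu)-1\big).
\]
The bundle $E$ has rank $4(n-1)-2+1=4n-5$. Let $Z$ be the zero scheme of $s$. Since $\mu$ generates $H_1(M;\Z)$, the equation $\det\rho(\mu)=1$ forces $\det\rho=1$. So the points of $Z$ over a field are the $\bar B$-conjugacy classes of representations
\begin{equation}\label{eq:points}
\rho:\pi\to\SL\qquad\text{with}\qquad\rho(P)\subset B,\quad\rho(\pi)\not\subset B .
\end{equation}

We trivialize tangent vectors on the right, writing $u(x_i)=\dot\rho(x_i)\rho(x_i)^{-1}$. Then $T_Y=(\bb^2\oplus\gl^{\,n-2})/\bar\bb$, and $T_{Y/R}$ is the kernel of $d\log t=\ell$. The matrix $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ acts by $a$ on $\det\bb$ and on $\det\bar\bb$. It acts trivially on $\det\gl$, and by $a^{-1}$ on $\det(\gl/\mathfrak a)$. Thus $\det T_{Y/R}$ and $\det E$ are both associated with the character $a$. The bases of elementary matrices therefore define an isomorphism
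\[
\Omega:\det T_{Y/R}\to\det E .
\]
Along $Z$ the differential $ds:T_{Y/R}\to E$ is well defined. We put $J=\det(ds)/\Omega\in H^0(Z,\Ocal_Z)$.

\subsection{Proof of Theorem~\ref{thm:jac}}

Suppose that a complex representation as in \eqref{eq:points} is reducible. It is not abelian, since otherwise $\rho(\pi)$ would be generated by $\rho(\mu)\in B$. By the theorem of Burde and de Rham, the square of an eigenvalue of $\rho(\mu)$ is then a root of the Alexander polynomial. The eigenvalues of $\rho(\gamma)$ are the $\alpha(\gamma)$-th powers of those of $\rho(\mu)$. So this happens for only finitely many $t$.

For all other $t\neq\pm1$, the representations in \eqref{eq:points} are irreducible and $e_1$ spans the $t$-eigenline of $\rho(\gamma)$. Conversely, each irreducible character with $\tr_\gamma=t+t^{-1}$ has such a representative, unique up to $\bar B$. This proves (1).

To prove (2), take such a representative with $\rho(P)$ diagonal. By Fox calculus, $ds(u)=(du,\tr u(\mu))$, where $d$ is the cellular coboundary. Hence $J\doteq\det D$ for the complex
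\[
D:\qquad\bar\bb\longrightarrow\bb^2\oplus\gl^{\,n-2}\xrightarrow{\ (d,\ \tr u(\mu),\ \ell)\ }\gl^{\,n-1}\oplus\C\oplus\C\xrightarrow{\ \xi\ }\gl/\mathfrak a .
\]
We compare $D$ with $D_\tau$ in two steps.

First let $\bb_0=\bb\cap\g$. The traceless cochains form a subcomplex
\[
D_0:\qquad\bar\bb\longrightarrow\bb_0^2\oplus\g^{n-2}\xrightarrow{\ (d,\ell)\ }\g^{n-1}\oplus\C\xrightarrow{\ (\Xi_{11},\Xi_{21})\ }\C^2 .
\]
Its last map is surjective by Lemma~\ref{lem:image}, because $\g$ has no coinvariants. The trace identifies $D/D_0$ with the map $\C^n\to\C^{n-1}\oplus\C$ given by the exponent sums of $r_1,\dots,r_{n-1},\mu$. This integer matrix presents the trivial group $H_1(M;\Z)/\langle\mu\rangle$, so its determinant is $\pm1$. The bases are compatible, since $h,e,f,E_{22}$ is a $\Z$-basis of $\gl$. Therefore $\det D\doteq\det D_0$.

Next restrict cochains to the torus and reduce them modulo $\bb_0$. This maps $D_\tau$ onto the cochain complex of the torus with coefficients in $\g/\bb_0$, which is
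\[
\C\xrightarrow{\ (a_1-1,\ a_2-1)\ }\C^2\xrightarrow{\ (1-a_2,\ a_1-1)\ }\C .
\]
Here $a_i$ is the scalar by which $x_i$ acts on $\g/\bb_0$. Since $a_1=t^{-2}\neq1$, this complex is acyclic, and its determinant is $\doteq1$. The kernel of the restriction is
\[
D_1:\qquad\bb_0\longrightarrow\bb_0^2\oplus\g^{n-2}\xrightarrow{\ (d,\ell)\ }\ker\Xi_{21}\oplus\C\xrightarrow{\ \Xi_{11}\ }\C .
\]
Therefore $\det D_\tau\doteq\det D_1$.

The numbers $\det D_0$ and $\det D_1$ are determinants of the same linear map, with the same volume form on the target. They differ only in the first term of the complex. It has the basis $h,e$ in $D_1$. In $D_0$ it has the basis $E_{11},E_{12}$, which acts by conjugation as $h/2,e$. Hence $\det D_0=2\det D_1$.

Together with \eqref{eq:tau}, this shows that $J\neq0$ exactly at the $\gamma$-regular characters, and that $J\doteq2\tau_\gamma$ there. We absorb the constant sign into $\Omega$. \qed

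\subsection{Even slopes}

For an even slope, the factor $2$ can be divided out.

\begin{lemma}\label{lem:even}
Suppose that $\gamma$ is even. Then $J\in2\Ocal$ at every point of $Z$ with values in a local ring $\Ocal$.
\end{lemma}

\begin{proof}
Up to sign, $J$ is the determinant of $(ds,d\log t):T_Y\to E\oplus\Ocal$. Consider the tangent vector $u$ given by the scalar matrices $u(x_i)=\alpha(x_i)\cdot1$. The function $\rho(\mu)_{11}$ on $Y$ has logarithmic derivative $\alpha(\mu)=1$ along $u$. So $u$ is part of a basis of $T_Y$. Since $\alpha$ is a homomorphism, we have
\[
(ds,d\log t)(u)=(0,\ 2,\ \alpha(\gamma)).
\]
This vector is divisible by $2$, and so is the determinant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:three}

We now assume that the knot is small. We prove Theorem~\ref{thm:main} and Theorem~\ref{thm:bdry}(1) together. Put
\[
A=\begin{cases}
R&\text{if $\gamma$ is not a boundary slope,}\\
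R\,[(t^k-1)^{-1}:k\geq1]&\text{if $\gamma$ is a boundary slope.}
\end{cases}
\]
In both cases $A$ is a normal Noetherian domain with fraction field $\Q(t)$. Our aim is to show that $I_g(f)\in A$.

\subsection{Properness}

We use the following result of Culler and Shalen \cite[Proposition 2.3.1]{CS}. Suppose that the fundamental group of a compact orientable irreducible 3-manifold acts on a tree, without inversions and without a global fixed vertex. Then the manifold contains a non-empty essential surface. If the fundamental group of a connected subcomplex of the boundary fixes a vertex, then the surface can be chosen disjoint from that subcomplex.

We apply this to the Bruhat--Tits tree $T$ of a discretely valued field $K$. Let $\Ocal$ be the valuation ring and $\varpi$ a uniformizer. The group $\SL(K)$ acts on $T$ without inversions, and the vertex stabilizers are the $\GL(K)$-conjugates of $\SL(\Ocal)$ \cite{Ser}. This holds whatever the characteristics of $K$ and of its residue field.

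\begin{lemma}\label{lem:bounded}
Let $\rho:\pi\to\SL(K)$ satisfy $\rho(P)\subset B$, and suppose that $t=\rho(\gamma)_{11}$ is a unit of $\Ocal$. Suppose also that $\gamma$ is not a boundary slope, or that the residue $\bar t$ is not a root of unity. Then $\rho(\pi)$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
The trace of $\rho(\gamma)$ is integral, so $\rho(\gamma)$ fixes a vertex. If $\rho(\pi)$ fixes none, then $M$ contains an essential surface disjoint from $\gamma$. Since $M$ contains no closed essential surface, $\gamma$ is a boundary slope. This settles the first case.

For the second case we follow \cite{CCGLS}. Since $t\neq t^{-1}$, we may assume that $\rho(P)$ is diagonal. If all its entries are units, then $P$ fixes a vertex. In that case $\pi$ fixes a vertex too, since otherwise there would be a closed essential surface.

It remains to exclude the possibility that $P$ acts by non-trivial translations on the axis of the diagonal matrices. Suppose that it does. Choose an equivariant map from the universal cover of $M$ to $T$ that is transverse to the midpoints of the edges. We can arrange that it maps the boundary plane stabilized by $P$ linearly onto the axis. The preimage of the midpoints descends to a two-sided surface in $M$, whose boundary consists of curves parallel to $\gamma$. Let $S$ be a component with non-empty boundary.

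The group $\pi_1(S)$ fixes an edge of $T$. Orienting this edge co-orients $S$, and hence orients $S$. An oriented edge is a pair of lattices $\Lambda\supset\Lambda'\supset\varpi\Lambda$. Its stabilizer acts on the line $\Lambda'/\varpi\Lambda$ through a character. We obtain a homomorphism
\[
\theta:H_1(S;\Z)\to(\Ocal/\varpi)^* .
\]
For an edge of the axis, the character takes the value $\bar t$ on $\gamma$ for one orientation of the edge, and $\bar t^{-1}$ for the other. The boundary orientation of a component of $\partial S$ is $\gamma$ for one direction of the co-orientation along the axis, and $\gamma^{-1}$ for the other. The two sign changes cancel. So $\theta$ takes one and the same value, $\bar t$ or $\bar t^{-1}$, on all components of $\partial S$. Their sum is zero in $H_1(S;\Z)$. Hence $\bar t$ is a root of unity, a contradiction.
\end{proof}

\begin{lemma}\label{lem:proper}
The scheme $Z_A=Z\otimes_RA$ is proper over $A$.
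\end{lemma}

\begin{proof}
It is separated and of finite type, so it suffices to check the valuative criterion. Let $\Ocal$ be a discrete valuation ring that is an $A$-algebra, with fraction field $K$. Consider a $K$-point of $Z_A$, represented by $\rho$ as in \eqref{eq:points}. By the definition of $A$, Lemma~\ref{lem:bounded} applies. So $\rho(\pi)$ preserves a lattice.

This lattice has a basis whose first vector lies in $Ke_1$. After conjugating by $B(K)$, we may therefore assume that $\rho(\pi)\subset\SL(\Ocal)$. The entries $c_3,\dots,c_n$ are not all zero. Let $c$ be one of least valuation.

Now conjugate by $\mathrm{diag}(c,1)$. This divides all lower left entries by $c$ and multiplies all upper right entries by $c$. The generators still have entries in $\Ocal$, and one of the $c_i$ is now a unit. So the point extends to an $\Ocal$-point of $Z_A$.
\end{proof}

\subsection{For $g\geq1$}

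The open subscheme of $Z$ where $J\neq0$ is \'etale over $R$. Its generic fiber is therefore $\operatorname{Spec}L$, where $L$ is a finite product of finite extensions of $\Q(t)$. The trace polynomial $f$ is a regular function on $Y$. By Theorem~\ref{thm:jac}, for generic $t$ we have
\begin{equation}\label{eq:trace}
I_g(f)=\Tr_{L/\Q(t)}\Big(f\cdot\big(\tfrac12d_\gamma J\big)^{g-1}\Big).
\end{equation}

Let $L'$ be a factor of $L$. The integral closure of $A$ in $L'$ is the intersection of the discrete valuation rings $\Ocal$ of $L'$ that lie over height one primes of $A$. By Lemma~\ref{lem:proper}, the point $\operatorname{Spec}L'\to Z_A$ extends to each such $\Ocal$. Hence $f$ and $J$ lie in $\Ocal$. If $\gamma$ is even, then $J/2$ lies in $\Ocal$ as well, by Lemma~\ref{lem:even}.

So $f$ and $\frac12d_\gamma J$ are integral over $A$. Since $A$ is normal, the trace \eqref{eq:trace} lies in $A$ for every $g\geq1$.

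\subsection{For $g=0$}

We need the global residue theorem over a base ring. It takes the following form.

\begin{lemma}\label{lem:res}
Let $A$ be a Noetherian domain with fraction field $K$, and let $Y$ be a smooth separated $A$-scheme of finite type and relative dimension $r$. Let $s$ be a section of a vector bundle $E$ of rank $r$ on $Y$. Suppose that its zero scheme $Z$ is proper over $A$, and that $Z_K$ is \'etale over $K$. Then for every $\Omega\in H^0(Y,\omega_{Y/A}\otimes\det E)$,
\[
\Tr_{Z_K/K}\big(\Omega/\det(ds)\big)\in A .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K=(\det E^*\to\dots\to E^*\to\Ocal_Y)$ be the Koszul complex of $s$, placed in degrees $-r,\dots,0$. There are maps of complexes
\[
\Ocal_Y\longrightarrow\mathcal K\longrightarrow\det E^*[r]\xrightarrow{\ \Omega\ }\omega_{Y/A}[r].
\]
The cohomology of $\mathcal K$ is supported on $Z$, so $R\Gamma(Y,\mathcal K)=R\Gamma_Z(Y,\mathcal K)$. The image of the section $1$ is thus a class
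\[
[\Omega/s]\in H^r_Z(Y,\omega_{Y/A}).
\]
This construction does not require $s$ to be a regular section.

Choose a compactification $\bar p:\bar Y\to\operatorname{Spec}A$ of $Y$. Since $Z$ is proper, it is closed in $\bar Y$. Grothendieck duality gives an $A$-linear map
\[
H^r_Z(Y,\omega_{Y/A})=H^0_Z(\bar Y,\bar p^{\,!}A)\longrightarrow H^0(\bar Y,\bar p^{\,!}A)\longrightarrow A ,
\]
which commutes with localization of $A$. Over $K$, the scheme $Z_K$ is finite, and this map sends $[\Omega/s]$ to the Grothendieck residue symbol. Since $Z_K$ is \'etale, the residue symbol is $\pm\Tr_{Z_K/K}(\Omega/\det(ds))$. See \cite[III.9 and VII.3]{Har} and \cite[Appendix A]{Con}.
\end{proof}

Suppose that $\gamma$ is generically regular. By Theorem~\ref{thm:jac}, the generic fiber of $Z$ is then all of $\operatorname{Spec}L$, so it is \'etale. We apply Lemma~\ref{lem:res} to the section $f\Omega$, using Lemma~\ref{lem:proper}. This gives
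\[
I_0(f)=\frac2{d_\gamma}\,\Tr_{L/\Q(t)}\Big(\frac fJ\Big)\in A .
\]

We have now shown that $I_g(f)\in A$ for all $g\geq0$. By its definition, $I_g(f)$ is invariant under $t\mapsto t^{-1}$. The invariants of $R$ are $\Z[z]$. This proves the first assertion of Theorem~\ref{thm:main}. It also proves Theorem~\ref{thm:bdry}(1), because every element of $A$ is carried into $R$ by a power of the invariant element $t^k+t^{-k}-2$, for a suitable $k$.

Finally, multiplying $\rho$ by the sign character $(-1)^\alpha$ does not change $\mathrm{Ad}\rho$, so it does not change the torsion. If $\gamma$ is odd, it replaces $z$ by $-z$. Hence $I_g\in\Z[z^2]$ in that case. \qed

\subsection{Proof of Corollary~\ref{cor}}

Consider the pairs consisting of an irreducible character and an eigenvalue homomorphism $P\to\C^*$, $x\mapsto t_x$. Take the components of this variety that contain a regular character for some slope. They are curves. Let $C$ be the disjoint union of their smooth projective models.

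By Porti's change of curve formula \cite[Theorem 4.1]{Por}, the meromorphic form
\[
\omega=\frac{d\log t_\gamma}{\tau_\gamma}
\]
on a component of $C$ is the same for all slopes $\gamma$ with $t_\gamma$ non-constant on that component. Let $N\geq1$ be an upper bound for the orders of the poles of $\omega$. If $\gamma$ is generically regular, then the push-forward of $\omega$ by $t_\gamma$ is
\[
(t_\gamma)_*\,\omega=d_\gamma\,I_0\,\frac{dt}t .
\]

Let $c\in C$ be a zero or pole of $t_\gamma$. The homomorphism $x\mapsto\operatorname{ord}_ct_x$ from $P$ to $\Z$ is non-zero, so its kernel is generated by a slope $\beta$. The function $\tr_\gamma$ has a pole at $c$. By Lemma~\ref{lem:bounded}, applied to $\beta$, the slope $\beta$ is a boundary slope. The ramification index $e=|\operatorname{ord}_ct_\gamma|$ is a positive multiple of the intersection number of $\gamma$ and $\beta$. Hence $e\geq N$.

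Choose a local coordinate $w$ at $c$ with $t_\gamma=w^{\pm e}$, and write $\omega=\sum_{j>-N}a_jw^j\,dw/w$. Only the terms with $e\mid j$ survive the push-forward, and these have $j\geq0$. So $I_0$ is regular at $t=0$ and at $t=\infty$. By Theorem~\ref{thm:main} it lies in $\Z[z]$, so it is an integer. Its value is
\[
I_0=\frac1{d_\gamma}\sum_{t_\gamma(c)=0}\operatorname{Res}_c\omega . \tag*{\qed}
\]

\section{Proofs of Theorems~\ref{thm:bdry} and~\ref{thm:closed}}

\subsection{For a boundary slope}

It remains to prove Theorem~\ref{thm:bdry}(2). We use the formulas of \cite[Section 2]{Yo1} for the twist knot $K_4=5_2$, and we write $y$ for the variable called $z$ there. The irreducible characters are the solutions of
\[
F(m,y)=y(y-1)(m^2+m^{-2})-y^2(y-1)+1=0
\]
modulo $m\mapsto m^{-1}$. Here $m$ is an eigenvalue of the meridian. The corresponding eigenvalue of the longitude $\lambda$ is
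\[
l=-\frac{y^2(y-2)(y^2-2)}{y-1}\,m^2+y(y-2)(y+1)+1 .
\]
The torsions are
\[
\tau_\mu=\frac12\frac{\partial F}{\partial y}=\frac12\Big(-y^2+y-\frac1y-\frac1{y-1}\Big),
\qquad
\tau_\lambda=-5y^2+4y-\frac2{y-1}.
\]

Take $\gamma=\mu^{-10}\lambda$. This slope is even, so $d_\gamma=1$. The change of curve formula gives
\[
\tau_\gamma=\tau_\lambda-10\,\tau_\mu=-y+\frac5y+\frac3{y-1}.
\]
Its trace is $z=m^{-10}l+m^{10}l^{-1}$, where $l^{-1}$ is obtained from $l$ by replacing $m$ with $m^{-1}$. Substituting $m^2+m^{-2}=y-\frac1{y(y-1)}$, we find
\begin{equation}\label{eq:z}
z+2=-\frac{(y^3-3y^2+2y-1)(y^3+y^2-2y-1)}{y^5(y-1)^3}.
\end{equation}

For generic $z$, equation \eqref{eq:z} has eight solutions $y$. Each of them gives two characters, which differ by the sign of $m$. Thus $I_3=2\sum_y\tau_\gamma(y)^2$.

Now let $z\to-2$. Six of the solutions converge to roots of the numerator of \eqref{eq:z}. These roots are different from $0$ and $1$, so $\tau_\gamma$ stays bounded there. The other two solutions tend to infinity, with $(z+2)y^2\to-1$ and $\tau_\gamma\sim-y$. Therefore
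\[
\lim_{z\to-2}(z+2)\,I_3(z)=-4 .
\]
So $I_3$ is not a polynomial. The character variety is the curve $F=0$, so the hypothesis of Conjecture~\ref{conj} holds. The slope $\gamma$ is a boundary slope, as it must be by Theorem~\ref{thm:main}. \qed

\begin{remark}
Some hypothesis on $H_1(M)$ is also needed. Consider the once-punctured torus bundles $M_n$ of \cite{TrY} with $|n|>2$ and $n\equiv2\pmod4$. They contain no closed essential surface \cite{FH}. The formula in \cite{TrY} for the extra component of the character variety gives $2\tau_\mu=-1-\frac n4(z^2-2)$. This is not integral for the $2$-adic Gauss valuation of $\Q(z)$. In characteristic zero, finitely many elements are integral for a valuation whenever all their power sums are. So the conclusion of Theorem~\ref{thm:bdry}(1) fails for $M_n$ for some $g$.
\end{remark}

\subsection{For closed manifolds}

We prove Theorem~\ref{thm:closed} by repeating the construction over $\Z$. A Heegaard splitting gives $\Sigma$ a cell structure with one 0-cell, $n$ 1-cells, $n$ 2-cells and one 3-cell. The 3-cell gives an identity $u_1\cdots u_p=1$ among the relators, with $u_i$ as in \eqref{eq:id}. The map \eqref{eq:Xi0} is now the last cellular coboundary. By Poincar\'e duality, its image is again $\sum_x(x-1)V$.

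Let $Y$ be the quotient by $\mathrm{PGL}_2$ of the scheme of absolutely irreducible $n$-tuples in $\GL$. It is smooth and quasi-affine over $\Z$, of relative dimension $4n-3$, and the quotient map is a $\mathrm{PGL}_2$-torsor \cite{Pro,Nak}. Let $Z\subset Y$ be the zero scheme of the section $s=(\rho(r_j)-1)_j$ of $\gl^{\,n}$. The group $\pi_1(\Sigma)$ is perfect, so $\det\rho=1$ on $Z$.

We claim that $Z$ is proper over $\Z$. Take a point of $Z$ over a discretely valued field. After a finite extension of the field, it comes from a representation $\rho$. Since $\Sigma$ is non-Haken, the result of Culler and Shalen lets us assume that $\rho$ takes values in $\SL(\Ocal)$. Suppose that its reduction were not absolutely irreducible. Then the reduction would have solvable and perfect image, so it would be trivial. The image of $\rho$ would be a perfect subgroup of the principal congruence subgroup, which is residually nilpotent. So $\rho$ would be trivial, which it is not. Hence the point extends over $\Ocal$, and the claim follows.

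Since $Y$ is quasi-affine, $Z$ is finite over $\Z$ and has an affine neighborhood in $Y$. On this neighborhood, choose a section $\varepsilon$ of $\gl$ with trace $1$. Define $\Xi$ by \eqref{eq:Xi}, so that $\Xi(s)=0$, and put
\[
\xi=\Xi-(\tr\Xi)\,\varepsilon:\ \gl^{\,n}\to\g .
\]
Then $\xi(s)=0$. Along $Z$ we have $\xi=\Xi$. By Schur's lemma its image there is $\g$, the annihilator of the scalars. So near $Z$ the kernel $E=\ker\xi$ is a bundle of rank $4n-3$, and $s$ is a section of $E$.

As before, integral bases give an isomorphism $\Omega:\det T_Y\to\det E$. At a complex point of $Z$, the function $J=\det(ds)/\Omega$ is, up to a constant sign, the determinant of
\[
\mathfrak{pgl}_2\longrightarrow\gl^{\,n}\longrightarrow\gl^{\,n}\longrightarrow\g .
\]
The traceless subcomplex is $C^*(\Sigma;\g)$, with the basis $h/2,e,f$ in degree zero. The quotient is a presentation matrix of $H_1(\Sigma;\Z)=0$, which has determinant $\pm1$. So $J\neq0$ exactly at the acyclic characters, and $J\doteq2\tau$ there.

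Since $Z$ is finite over $\Z$, the values of $J$ are algebraic integers. Their positive power sums, and the number of non-zero values, are therefore rational integers. If all irreducible characters are acyclic, then $Z_\Q$ is \'etale. Lemma~\ref{lem:res} with $A=\Z$ then shows that $\sum_\chi1/J(\chi)\in\Z$. \qed

\end{document}
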